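\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\RR{\mathbb{R}}
\DeclareMathOperator\sP{P}
\DeclareMathOperator\sE{E}
\DeclareMathOperator\rk{rk}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\cF{\mathcal{F}}
\newcommand\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp lower bounds for multiple choice from an independent sequence, in every matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A gambler observes independent, not necessarily identically distributed, random variables in a fixed order and may select $J$ of them. Each selection is rewarded according to its final rank. We find the best universal lower bound on the optimal expected reward, for every $J$ and every summable, nonincreasing, log-concave reward function. This covers the problem of selecting as many as possible of the $K$ largest values. We also show that the best-choice problem is no harder in an arbitrary matroid than in rank one: a gambler who may select a union of $J$ independent sets captures, in expectation, at least the fraction $e^{-1}+e^{-3/2}+e^{-47/24}+\cdots$ ($J$ terms) of the maximum-weight basis, and this constant is sharp. Both results follow from a reduction to a stopping problem for a Poisson process. One ingredient is a Poisson tail comparison for successive greedy bases of a random set.
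\end{abstract}

\section{Introduction}

In the secretary problem with $J$ choices, $n$ applicants arrive in random order, only their relative ranks are observed, and the aim is to include the best applicant among at most $J$ irrevocable selections. Gilbert and Mosteller \cite{GM} found that the optimal win probability tends, as $n\to\infty$, to
\[
\gamma_1=e^{-1}\approx .3679,\quad \gamma_2=\gamma_1+e^{-3/2}\approx .5910,\quad \gamma_3=\gamma_2+e^{-47/24}\approx .7321,
\]
and so on. The more general problem of collecting as many as possible of the $K$ best applicants is treated in \cite{BJS,CC}.

Suppose instead that the order is fixed, and that the applicants have independent scores with known, but otherwise arbitrary, distributions. How much can be guaranteed? For a single choice this is well understood. Hill and Kennedy \cite{HK} gave a lower bound for any nonincreasing reward based on ranks, and proved it sharp for choosing one of the $K$ best, for the expected rank, and for exponential rewards. In particular, the maximum can be chosen with probability at least $(1-1/n)^{n-1}$. Allaart and Islas \cite{AI} obtained this last bound by a reduction to two-valued sequences, to which the odds theorem of Bruss \cite{Bruss} applies, and they suggested that such a reduction might work for other problems. See also \cite{EHLM,Islas}. For several choices, Matsui and Ano \cite{MA} proved that $\gamma_J$ is the sharp bound for catching the last success in a sequence of Bernoulli trials, provided the odds are not too small; Ano \cite{Ano} gives another proof by a Poisson embedding. We know of no corresponding published result for general independent sequences.

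Let $X_1,\dots,X_n$ be independent random variables with known distributions. A {\em rule} accepts or rejects each index $i$ on the basis of $X_1,\dots,X_i$, and we write $A$ for the set of accepted indices. Rules may be randomized; this does not affect optimal values. Call $f:\{1,2,\dots\}\to[0,\infty)$ {\em admissible} if it is nonincreasing, $0<\|f\|:=\sum_k f(k)<\infty$, and $f(k)^2\geq f(k-1)f(k+1)$ for $k\geq2$. Examples are $\one_{\{k\leq K\}}$, $(K+1-k)^+$, and $\beta^k$ with $0<\beta<1$. Let $N_s$ denote a Poisson random variable with mean $s$, and put
\[
g(s):=\sE f(1+N_s),\qquad s\geq0.
\]
Define functions $V_j$ and constants $v_J(f)$ by $V_0\equiv0$ and
\begin{equation}\label{eq:ode}
V_j(0)=0,\qquad V_j'=(g-V_j+V_{j-1})^+,\qquad v_J(f):=\lim_{s\to\infty}V_J(s).
\end{equation}
Our first main result is

\begin{theorem}\label{thm:sequence}
Let $f$ be admissible and $J\geq1$. Suppose that $X_1,\dots,X_n$ have continuous distributions, and let $R_i$ be the rank of $X_i$, the largest value having rank $1$. There is a rule with $|A|\leq J$ and
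\[
\sE\sum_{i\in A}f(R_i)\geq v_J(f)-\sum_{k>n}f(k).
\]
The constant is sharp: the infimum of the optimal expected reward over all distributions tends to $v_J(f)$ as $n\to\infty$.
\end{theorem}

For $f=\one_{\{k\leq K\}}$ and $n\geq K$ the last sum vanishes. When $K=1$ we have $v_J(f)=\gamma_J$.

Next, let $\cM$ be a matroid of rank $r$ on $[n]:=\{1,\dots,n\}$. We assume throughout that $\cM$ has no loops, since these can be discarded. Regard $X_i$ as the weight of element $i$. The role of the maximum is now played by the maximum-weight basis $B_1$, for instance the maximum spanning tree of a graph. Having $J$ choices means that $A$ must be a union of $J$ independent sets of $\cM$; the sets themselves need not be declared along the way. For $r=1$ this is the setting above.

\begin{theorem}\label{thm:matroid}
Suppose that $X_1,\dots,X_n$ have continuous distributions. For every matroid $\cM$ of rank $r$ and every $J\geq1$, there is a rule such that $A$ is a union of $J$ independent sets and
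\[
\sE|A\cap B_1|\geq\gamma_J\,r.
\]
For each $r$ and $J$, the constant $\gamma_J$ is best possible.
\end{theorem}

For two-valued random variables the two theorems have a common generalization. Let $X_i=-\infty$ mean that element $i$ is absent. Let $B_1$ be the maximum-weight basis of the elements that are present, $B_2$ the maximum-weight basis of those that remain after $B_1$ is deleted, and so on. Put $R_i:=k$ if $i\in B_k$, and $f(R_i):=0$ if $i$ is absent. For $r=1$, $R_i$ is the usual rank.

\begin{theorem}\label{thm:two-valued}
Suppose that $X_i\in\{w_i,-\infty\}$, where $w_1,\dots,w_n$ are distinct real numbers. For every matroid $\cM$ of rank $r$, every admissible $f$ and every $J\geq1$, there is a rule such that $A$ is a union of $J$ independent sets and
\begin{equation}\label{eq:main}
\sE\sum_{i\notin A}f(R_i)\leq r\big(\|f\|-v_J(f)\big).
\end{equation}
For each $r$, $J$ and $f$, the bound is best possible.
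\end{theorem}

Theorems \ref{thm:sequence} and \ref{thm:matroid} are also statements of the form \eqref{eq:main}, and we prove all three together.

\begin{remark}
It was observed in \cite{AI} that, for one choice and large $n$, full information in the worst case is worth exactly as much as relative ranks in random order. By Theorem \ref{thm:sequence} this coincidence persists for any number of choices when $K=1$. It fails for $K=2$. There $v_1\approx.5869$ and $v_2\approx1.0008$, whereas the limiting secretary values are about $.5736$ and $.9773$; see \cite{CC}.
\end{remark}

\begin{remark}
For a matroid observed in a fixed order, Kleinberg and Weinberg \cite{KW} showed that half of the expected {\em weight} of $B_1$ can be collected. This does not bound the overlap with $B_1$. In {\em random} order, the constant $\gamma_1$ has recently been attained for every matroid \cite{ABHHMS}, and Ortiz-Angel and Soto \cite{OS} attain $\gamma_J$ for transversal matroids. We do not use these results.
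\end{remark}

\begin{remark}
Our constants are the best ones that do not depend on $n$; unlike \cite{AI,HK}, we do not find the worst case for each $n$. We do not know whether log-concavity is needed, or whether \eqref{eq:main} holds for continuous weights when $\cM$ and $f$ are both general. The rules need not know the order of observation, as long as it is fixed beforehand. We make no claim about their running time.
\end{remark}

The proof compares the given sequence with an artificial system of random tokens. In Section \ref{sec:poisson} we show that greedy selection of these tokens, in any order, earns at least as much as optimal play in $r$ Poisson stopping problems. In Section \ref{sec:proof} we match the actual rewards to such a system by a separation argument, and let the gambler imitate the greedy selection. The matching depends on a tail inequality for successive bases, proved in Section \ref{sec:depth}, which may be of independent interest.

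Some of the ideas are familiar from prophet inequalities for expected values. Poisson limits are extremal in the work of Jiang, Ma and Zhang \cite{JMZ}. Greedy selection in a suitably restricted matroid is used in \cite{KP}, and the device of bounding it by a minimum-weight basis appears, for example, in \cite{Laminar}. For standard facts about matroids we refer to \cite{Oxley}.

\section{The Poisson stopping problem}\label{sec:poisson}

Suppose that successes occur according to a Poisson process of rate one, up to a known deadline, and that selecting the $k$th last success earns $f(k)$. A success at distance $s$ from the deadline is then worth $g(s)$, and \eqref{eq:ode} is the optimality equation with $j$ choices left. Note that $g$ is continuous, decreases strictly to $0$, and satisfies
\begin{equation}\label{eq:g-tail}
\int_\lambda^\infty g(s)\,ds=\sum_{k\geq1}f(k)\sP(N_\lambda<k),\qquad\lambda\geq0.
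\end{equation}
In particular, $\int_0^\infty g=\|f\|$.

\begin{lemma}\label{lem:thresholds}
The functions $u_j:=V_j-V_{j-1}$ are nondecreasing, and there are numbers $0=\lambda_0<\lambda_1<\lambda_2<\cdots$ such that
\begin{equation}\label{eq:u}
u_j'=\begin{cases}
u_{j-1}-u_j&\text{on }(0,\lambda_{j-1}),\\
g-u_j&\text{on }(\lambda_{j-1},\lambda_j),\\
0&\text{on }(\lambda_j,\infty).
\end{cases}
\end{equation}
Moreover, $v_J(f)=V_J(\lambda_J)=g(\lambda_1)+\dots+g(\lambda_J)$.
\end{lemma}

\begin{proof}
Construct continuous functions $u_1,u_2,\dots$ successively from \eqref{eq:u} and $u_j(0)=0$, taking for $\lambda_j$ the first point at which $u_j=g$. Suppose that $u_{j-1}$ is nondecreasing and is at most $g$ on $[0,\lambda_{j-1}]$. On this interval,
\[
0\leq u_j(s)=\int_0^s e^{t-s}u_{j-1}(t)\,dt\leq(1-e^{-s})u_{j-1}(s),
\]
so $u_j$ is nondecreasing and smaller than $g$. (For $j=1$ there is nothing to check.) After $\lambda_{j-1}$, the function $u_j$ increases strictly while it is below $g$. Since $g$ decreases to $0$, they meet at a finite point $\lambda_j$, and $u_j\geq g$ from then on.

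Adding the equations \eqref{eq:u} gives $(u_1+\dots+u_j)'=(g-u_j)^+$. The system \eqref{eq:ode} is Lipschitz, so its solution is unique and $u_1+\dots+u_j=V_j$.
\end{proof}

For $f=\one_{\{k=1\}}$ we have $g(s)=e^{-s}$, and \eqref{eq:u} gives $\lambda_1=1$, $\lambda_2=3/2$, $\lambda_3=47/24$. In the limiting secretary problem the record times form a Poisson process of intensity $dt/t$ on $(0,1]$. The substitution $t=e^{-s}$ turns that problem into the present one, which is why $v_J(f)=\gamma_J$; see \cite{GM,MA}. For $f=\one_{\{k\leq2\}}$ we have $g(s)=(1+s)e^{-s}$, $\lambda_1=\sqrt2$ and $\lambda_2=(2+4\sqrt2/3)^{1/2}$. This gives the values quoted in the introduction.

We now carry the Poisson value over to $\cM$. Fix $J$. A {\em token} has a {\em label} $i\in[n]$ and a {\em level} $s\in(0,\infty]$, and its {\em value} is $g(s)$, with $g(\infty):=0$. For $1\leq j\leq J$, call a set of tokens {\em $j$-feasible} if it can be partitioned into classes $C_j,\dots,C_J$ such that the tokens in $C_l$ have levels below $\lambda_l$, and their labels are distinct and form an independent set of $\cM$. The condition on each class defines a matroid. By the matroid union theorem, the $j$-feasible subsets of any finite collection of tokens are therefore the independent sets of a matroid. Denote its rank function by $\kappa_j$, and put $\kappa_{j}:=0$ for $j=J+1$. We say {\em feasible} for $1$-feasible.

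\begin{definition}
A {\em profile} is a measurable map $s\mapsto b_s$ from $(0,\infty)$ to the convex hull in $\RR^n$ of the indicator vectors of the bases of $\cM$. A {\em token system} with profile $b$ is a finite collection of tokens with fixed labels and independent random levels, such that for each $i$ and each Borel set $S\subset(0,\lambda_J)$, the expected number of tokens with label $i$ and level in $S$ equals $\int_S b_s(i)\,ds$.
\end{definition}

\begin{theorem}\label{thm:tokens}
Let $L$ be the smallest total value of a maximal feasible subset of a token system. Then $\sE L\geq r\,v_J(f)$.
\end{theorem}

\begin{proof}
The level of each token $\tau$ has a density $p_\tau$ on $(0,\lambda_J)$, and the densities of the tokens with label $i$ add up to $b_s(i)$ almost everywhere. Let $\cT_s$ be the set of tokens with level above $s$, and let $\tau[s]$ be a new token with the label of $\tau$ and level $s$. Define
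\[
a_j(s):=\sum_\tau p_\tau(s)\sE\Big[\kappa_j\big((\cT_s\setminus\{\tau\})\cup\{\tau[s]\}\big)-\kappa_j\big(\cT_s\setminus\{\tau\}\big)\Big].
\]
Insert the tokens in order of decreasing level, that is, of increasing value. Those which raise $\kappa_1$ form a maximal feasible set of least value. Since the levels are independent, it follows that
\begin{equation}\label{eq:rates}
\sE\kappa_j(\cT_s)=\int_s^{\lambda_J}a_j(t)\,dt,\qquad \sE L=\int_0^{\lambda_J}g(s)a_1(s)\,ds.
\end{equation}
Put $c_j(s):=r-\sE\kappa_j(\cT_s)+\sE\kappa_{j+1}(\cT_s)$, so that $c_j'=a_j-a_{j+1}$ almost everywhere. We claim that
\begin{equation}\label{eq:room}
a_j(s)\geq c_j(s)\qquad\text{for almost every }s<\lambda_j.
\end{equation}

Take a maximal $j$-feasible subset of $\cT_s$, with classes $C_j,\dots,C_J$. Extend $C_{j+1}\cup\dots\cup C_J$ to a maximal $(j+1)$-feasible subset $C'$ of $\cT_s$, where $C':=\emptyset$ if $j=J$, and let $C:=C_j\setminus C'$. The set $C\cup C'$ is $j$-feasible and contains the original set, so the two coincide. Hence $|C|=\kappa_j(\cT_s)-\kappa_{j+1}(\cT_s)$. A new token of level $s<\lambda_j$, whose label is not spanned by the labels of $C$, can be added to $C$. It thus raises the $\kappa_j$-rank of $\cT_s$ and, by submodularity, that of each subset of $\cT_s$. Every basis of $\cM$ has at least $r-|C|$ elements outside the span of the labels of $C$, so the sum of $b_s(i)$ over all such $i$ is at least $r-|C|$. Taking expectations gives \eqref{eq:room}.

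Now consider the absolutely continuous function $\Psi:=\sum_{j=1}^J u_jc_j$. We have $\Psi(0)=0$ and $\Psi(\lambda_J)=r\,v_J(f)$. Let $1\leq m\leq J$. A token with level above $\lambda_{m-1}$ cannot belong to a class $C_l$ with $l<m$, so $a_1=\dots=a_m$ on $(\lambda_{m-1},\lambda_m)$. On this interval the terms of $\Psi$ with $j<m$ are therefore constant. Using $u_j'\geq0$, \eqref{eq:room} and \eqref{eq:u}, we get almost everywhere on it
\begin{align*}
\Psi'&\leq\sum_{j=m}^J\big[(u_j'+u_j)a_j-u_ja_{j+1}\big]\\
&=ga_m+\sum_{j=m+1}^Ju_{j-1}a_j-\sum_{j=m}^Ju_ja_{j+1}=ga_m=ga_1,
\end{align*}
because $a_{J+1}=0$. Integrating and applying \eqref{eq:rates} completes the proof.
\end{proof}

\section{A Poisson bound for successive bases}\label{sec:depth}

Given a list of distinct elements of $\cM$, go through it in order and put each element into the first of the {\em layers} $1,2,\dots$ that does not yet span it. If the list is sorted by decreasing weight, the layers are the sets $B_1,B_2,\dots$ of the introduction. Let $F_k$ be the span of layer $k$, and put $F_0:=[n]$. At all times $F_0\supset F_1\supset F_2\supset\cdots$, and processing an element $a$ replaces $F_k$ by the span of $F_k\cup\{a\}$ for exactly those $k\geq1$ for which $a$ was in $F_{k-1}$. This update preserves inclusions. By induction along the list, we obtain
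\begin{equation}\label{eq:sublist}
\text{passing to a sublist can only shrink each of the sets }F_k.
\end{equation}
The {\em depth} of $e\in[n]$ with respect to the list is the largest $k$ such that $e\in F_k$ at the end.

\begin{theorem}\label{thm:depth}
Retain the entries $e_1,\dots,e_m$ of a fixed list independently, with probabilities $p_1,\dots,p_m$. Let $D$ be the depth of a fixed element $e$ with respect to the resulting sublist. For all $k\geq1$ and $\lambda\geq0$,
\[
\sP(D\geq k)\leq\sP(N_\lambda\geq k)\quad\Longrightarrow\quad\sP(D\geq k+1)\leq\sP(N_\lambda\geq k+1).
\]
\end{theorem}

In rank one, $D$ is a sum of independent indicators, and the statement is a classical consequence of Newton's inequalities. For the general case, define $\psi_k:[0,1]\to[0,1]$ by $\psi_k(1)=1$ and
\[
\psi_k\big(\sP(N_\lambda\geq k)\big)=\sP(N_\lambda\geq k+1),\qquad\lambda\geq0.
\]

\begin{lemma}\label{lem:psi}
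The function $\psi_k$ is continuous, increasing and convex, and its derivative at $\sP(N_\lambda\geq k)$ is $\lambda/k$. Moreover, $\psi_{k-1}\leq\psi_k$ for $k\geq2$.
\end{lemma}

\begin{proof}
The derivative is $\sP(N_\lambda=k)/\sP(N_\lambda=k-1)=\lambda/k$, which gives the first statement. The difference $\psi_k-\psi_{k-1}$ vanishes at $0$ and $1$, so it suffices to show that it is nonnegative at each interior critical point $z$. Let $x:=\psi_k'(z)=\psi_{k-1}'(z)$. For $j\in\{k-1,k\}$ we have $z=\sP(N_{jx}\geq j)$, and so
\[
z-\psi_j(z)=\sP(N_{jx}=j)=(xe^{1-x})^j\cdot\frac{j^je^{-j}}{j!}.
\]
Both factors on the right are nonincreasing in $j$. Thus $\psi_{k-1}(z)\leq\psi_k(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
We show by induction on $k$, simultaneously for all lists and probabilities, that
\begin{equation}\label{eq:psi-bound}
\sP(D\geq k+1)\leq\psi_k\big(\sP(D\geq k)\big).
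\end{equation}
This suffices, since $\psi_k$ is increasing. Write $\Phi(p):=\sP(D\geq k)$. This function is affine in each $p_l$, and nondecreasing by \eqref{eq:sublist}. We may assume that $\Phi(p)<1$.

We expose the first layer only. At step $l$, if $e_l$ is not spanned by the part of the first layer found so far, we {\em inspect} it, that is, we reveal whether it was retained. Otherwise we reveal nothing. Let $p^{(l)}$ be the vector $p$ with the coordinates inspected up to step $l$ replaced by their outcomes, $0$ or $1$. Then $x_l:=\Phi(p^{(l)})$ is a martingale. If $e_l$ is inspected, let $x_l^-$ be the value of $x_l$ that corresponds to the outcome $0$; otherwise let $x_l^-:=x_{l-1}$. Put
\[
z_l:=\min\{x_0,x_1^-,\dots,x_l^-\}.
\]
Then $z_0=x_0<1$. For $l\geq1$, the variable $z_l$ is known before step $l$, and $z_l\leq x_l$.

As in the martingales of Az\'ema and Yor \cite{AY}, we use the tangent line
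\[
T(x,z):=\psi_k(z)+\psi_k'(z)(x-z),\qquad 0\leq z\leq x\leq1,\quad z<1.
\]
It is affine in $x$ and, by convexity, nondecreasing in $z$. Given the first $l-1$ steps, the conditional expectation of $T(x_l,z_l)$ is thus $T(x_{l-1},z_l)\leq T(x_{l-1},z_{l-1})$. Hence, with $x:=x_m$ and $z:=z_m$,
\[
\sE T(x,z)\leq\psi_k(x_0).
\]
Let $y$ be the conditional probability that $D\geq k+1$, given all $m$ steps. It remains to show that $y\leq T(x,z)$.

If the first layer does not span $e$, then $x=y=z=0$ and we are done. Otherwise $D=1+D'$, where $D'$ is the depth of $e$ with respect to the retained, uninspected entries. Conditionally, the uninspected entries are still retained independently with their original probabilities. So $y=\Phi(p^\circ)$, where $p^\circ$ is obtained from $p$ by setting all inspected coordinates equal to $0$. Monotonicity of $\Phi$ gives $y\leq x_0$ and $y\leq x_l^-$ for every $l$. That is, $y\leq z$.

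Write $z=\sP(N_\lambda\geq k)$ and $x^*:=\sP(N_\lambda\geq k-1)$. Then
\[
T(x^*,z)=\sP(N_\lambda\geq k+1)+\frac\lambda k\sP(N_\lambda=k-1)=z.
\]
If $x\geq x^*$, it follows that $T(x,z)\geq z\geq y$. This settles the case $k=1$, where $x=x^*=1$. Suppose finally that $k\geq2$ and $z\leq x<x^*$. The induction hypothesis, applied to $D'$, gives $y\leq\psi_{k-1}(x)$. Furthermore,
\[
\psi_{k-1}(z)\leq\psi_k(z)=T(z,z),\qquad\psi_{k-1}(x^*)=z=T(x^*,z).
\]
Since $\psi_{k-1}$ is convex, it lies below $T(\cdot,z)$ throughout $[z,x^*]$. Thus $y\leq T(x,z)$, and \eqref{eq:psi-bound} follows.
\end{proof}

We shall use the theorem through the nondecreasing function
\[
h(t):=\int_0^\infty g(s)\one_{\{g(s)\leq t\}}\,ds,\qquad t\geq0.
\]
The next step is the only one that requires log-concavity.

\begin{corollary}\label{cor:depth}
If $D$ is as in Theorem \ref{thm:depth} and $f$ is admissible, then
\begin{equation}\label{eq:depth-reward}
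\sum_{k\geq1}f(k)\sP(D<k)\leq h\big(\sE f(1+D)\big).
\end{equation}
\end{corollary}

\begin{proof}
We may assume that the left side is positive, and so equals $\int_\lambda^\infty g=h(g(\lambda))$ for some $\lambda\geq0$. Put $\Delta_k:=\sP(D\geq k)-\sP(N_\lambda\geq k)$. By \eqref{eq:g-tail}, $\sum_kf(k)\Delta_k=0$. As $D$ is bounded, Theorem \ref{thm:depth} provides an index $k^*\geq 1$ with $\Delta_k>0$ for $1\leq k<k^*$ and $\Delta_k\leq0$ for $k\geq k^*$. By log-concavity we can write $f(k)-f(k+1)=\theta_kf(k)$ with $\theta_k$ nondecreasing, taking $\theta_k=1$ where $f(k)=0$. Summation by parts gives
\[
g(\lambda)-\sE f(1+D)=\sum_k\theta_kf(k)\Delta_k=\sum_k(\theta_k-\theta_{k^*})f(k)\Delta_k\leq0.
\]
The result follows because $h$ is nondecreasing.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Throughout this section we are in the setting of one of Theorems \ref{thm:sequence}--\ref{thm:two-valued}. In the first, $\cM$ is the matroid of rank one; in the second, $f=\one_{\{k=1\}}$. We may write $X_i$ as a nonincreasing function of $U_i$, where $U_1,\dots,U_n$ are independent and uniform on $(0,1)$. Since randomization is allowed, we may suppose that the gambler observes $U_i$.

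For $z\in(-\infty,\infty]$, list the elements $j\neq i$ with $X_j>z$ by decreasing weight. Let $D_i(z)$ be the depth of $i$ with respect to this list, and put $y_i(z):=\sE f(1+D_i(z))$. By \eqref{eq:sublist}, $D_i(z)$ is nonincreasing in $z$. The reward $f(R_i)$ and its conditional expectation given $U_i$ are almost surely equal to
\[
Z_i:=f\big(1+D_i(X_i)\big)\qquad\text{and}\qquad Y_i:=y_i(X_i),
\]
both being taken as $0$ when $X_i=-\infty$. Thus $Y_i=q_i(U_i)$ for a bounded nonincreasing function $q_i$; we put $q_i(0):=f(1)$. The three settings share the following properties.

\begin{enumerate}
\item[(a)] {\em $Z_i$ is nondecreasing in $U_j$ for each $j\neq i$.} In the first setting $D_i(z)$ is the number of $j\neq i$ with $X_j>z$. In the second, $Z_i$ indicates that $i$ is not spanned by the heavier elements. In the third, the property follows from \eqref{eq:sublist}.
\item[(b)] {\em Inequality \eqref{eq:depth-reward} holds for $D=D_i(z)$.} In the third setting Corollary \ref{cor:depth} applies directly. It applies in the first as well, since the order of the list is then irrelevant. In the second, $h(t)=t$ for $t\leq1$ and both sides equal $\sP(D=0)$.
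\end{enumerate}

The first lemma limits the total reward carried by observations that look unpromising. Maxima over $B$ are taken over the bases of $\cM$.

\begin{lemma}\label{lem:small}
For all $t_1,\dots,t_n\geq0$,
\[
\sum_{i=1}^n\sE\big[Y_i\one_{\{Y_i\leq t_i\}}\big]\leq\max_B\sum_{i\in B}h(t_i).
\]
\end{lemma}

\begin{proof}
Only the indices in $S:=\{i:\sP(0<Y_i\leq t_i)>0\}$ contribute to the left side. For $i\in S$ there is a point $z_i\in(-\infty,\infty]$ such that
\[
y_i(z_i)\leq t_i\qquad\text{and}\qquad\{0<Y_i\leq t_i\}\subset\{X_i\leq z_i\}.
\]
In the two-valued case take $z_i:=w_i$. In the continuous case $y_i$ is continuous, and we take $z_i:=\sup\{z:y_i(z)\leq t_i\}$. Choose a maximal independent subset $I$ of $S$ greedily, in order of decreasing $z_i$. Then each $i\in S$ is spanned by $\{e\in I:z_e\geq z_i\}$.

Fix $k$, and let
\[
G:=\{i\in S\cap B_k:X_i\leq z_i\},\qquad Q:=\{e\in I:D_e(z_e)<k\}.
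\]
We claim that $(B_k\setminus G)\cup Q$ spans every $i\in B_k$, and argue by induction in order of decreasing weight. Only $i\in G$ needs consideration. Let $e\in I\setminus Q$ with $z_e\geq z_i$. Since $D_e(z_e)\geq k$, it follows from \eqref{eq:sublist} that $e$ is spanned by $\{j\in B_k:X_j>z_e\}$. These elements are all heavier than $i$, so the induction hypothesis applies to them. Hence $(B_k\setminus G)\cup Q$ spans every $e\in I$ with $z_e\geq z_i$, and therefore it spans $i$.

As $B_k$ is independent, the claim gives $|G|\leq|Q|$. Multiply by $f(k)$, sum over $k$ and take expectations. By (b),
\[
\sum_{i\in S}\sE\big[Z_i\one_{\{X_i\leq z_i\}}\big]\leq\sum_{e\in I}\sum_kf(k)\sP(D_e(z_e)<k)\leq\sum_{e\in I}h(y_e(z_e))\leq\sum_{e\in I}h(t_e).
\]
On the left we may replace $Z_i$ by $Y_i$, and on the right we may extend $I$ to a basis.
\end{proof}

For a profile $b$, write $m_i(\sigma):=\int_0^\sigma b_s(i)\,ds$. For $a\geq0$, let $H_i(a):=\sE[Y_i\one_{\{U_i>a\}}]$. This is the expected reward lost by rejecting $i$ whenever $U_i>a$.

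\begin{lemma}\label{lem:profile}
There is a profile $b$ such that, for all $i$ and all $\sigma\geq0$,
\begin{equation}\label{eq:profile}
H_i(m_i(\sigma))\leq\int_\sigma^\infty g(s)b_s(i)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
We first find a profile with
\begin{equation}\label{eq:concave}
\sE\min\{Y_i,t\}\leq\int_0^\infty\min\{g(s),t\}\,b_s(i)\,ds\qquad\text{for all $i$ and all $t\geq0$}.
\end{equation}
The profiles form a convex, weak$^*$ compact subset of $L^\infty((0,\infty);\RR^n)$. Since $g$ is integrable, the right side of \eqref{eq:concave} is linear and weak$^*$ continuous in $b$. By compactness it is enough to satisfy any finite number of these inequalities. By the separation theorem in finite dimensions, it is then enough to show that each nonnegative linear combination of them is satisfied by some profile. Such a combination reads
\begin{equation}\label{eq:combination}
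\sum_i\sE\varphi_i(Y_i)\leq\int_0^\infty\sum_i\varphi_i(g(s))b_s(i)\,ds,
\end{equation}
where each $\varphi_i$ is a finite nonnegative combination of functions $y\mapsto\min\{y,t\}$.

The function $\eta_i(y):=\varphi_i(y)/y$ is continuous and nonincreasing on $(0,\infty)$, and vanishes at infinity. So for each $a>0$, the set $\{y>0:\eta_i(y)\geq a\}$ is an interval $(0,t_i(a)]$, possibly empty. Let $\rk$ be the rank function of $\cM$. By Lemma \ref{lem:small} and the definition of $h$,
\begin{align*}
\sum_i\sE\varphi_i(Y_i)&=\int_0^\infty\sum_i\sE\big[Y_i\one_{\{Y_i\leq t_i(a)\}}\big]\,da\\
&\leq\int_0^\infty\max_B\int_0^\infty g(s)\,\big|\{i\in B:\eta_i(g(s))\geq a\}\big|\,ds\,da\\
&\leq\int_0^\infty g(s)\int_0^\infty\rk\{i:\eta_i(g(s))\geq a\}\,da\,ds\\
&=\int_0^\infty\max_B\sum_{i\in B}\varphi_i(g(s))\,ds.
\end{align*}
The last step uses the greedy formula $\max_B\sum_{i\in B}x_i=\int_0^\infty\rk\{i:x_i\geq a\}\,da$ for nonnegative $x_i$. Thus \eqref{eq:combination} holds if $b_s$ is the indicator vector of a maximizing basis, say the first one in a fixed enumeration. This proves \eqref{eq:concave}.

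If $m_i(\sigma)\geq1$, the left side of \eqref{eq:profile} is zero. Otherwise take $t:=q_i(m_i(\sigma))$ in \eqref{eq:concave}. Its left side equals $t\,m_i(\sigma)+H_i(m_i(\sigma))$, and its right side is at most $t\,m_i(\sigma)+\int_\sigma^\infty g(s)b_s(i)\,ds$.
\end{proof}

\begin{lemma}[Reduction lemma]\label{lem:reduction}
There are a token system and a rule such that $A$ is a union of $J$ independent sets and, with $L$ as in Theorem \ref{thm:tokens},
\[
\sE\sum_{i\notin A}Z_i\leq r\|f\|-\sE L.
\]
\end{lemma}

\begin{proof}
Let $b$ be the profile from Lemma \ref{lem:profile}, and let $d:=\lceil\lambda_J\rceil$. For each label $i$ take tokens $\tau_{i,1},\dots,\tau_{i,d}$. All levels are independent, with
\[
\sP(\text{level of }\tau_{i,l}\leq s)=\min\{1,(m_i(s)-l+1)^+\},\qquad s\leq\lambda_J,
\]
and with the remaining mass at $\infty$. Since $m_i(s)\leq d$ in this range, these probabilities add up over $l$ to $m_i(s)$. So we have a token system with profile $b$.

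Scan the tokens in lexicographic order of $(i,l)$, keeping each one whose addition leaves the kept set feasible. There is a number $\sigma_i\in\{\lambda_0,\dots,\lambda_J\}$, determined by the tokens with labels less than $i$, such that a token with label $i$ raises their $\kappa_1$-rank if and only if its level is below $\sigma_i$. Every kept token with label $i$ has level below $\sigma_i$, and the final kept set is a maximal feasible set. By independence,
\begin{equation}\label{eq:kept}
\sE L\leq\sum_i\sE\int_0^{\sigma_i}g(s)b_s(i)\,ds.
\end{equation}
The token $\tau_{i,1}$ is kept exactly when its level is below $\sigma_i$. Given the earlier tokens, this has probability $\alpha_i:=\min\{1,m_i(\sigma_i)\}$.

The gambler generates the tokens as the observations arrive. At time $i$, the number $\alpha_i$ is known, and the rule is to
\[
\text{accept $i$ if and only if $U_i\leq\alpha_i$.}
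\]
The level of $\tau_{i,1}$ is then drawn from its distribution, conditioned to be below $\sigma_i$ if $i$ was accepted, and conditioned to be at least $\sigma_i$ if not. The other tokens with label $i$ are drawn independently. Let $\cF_j$ be generated by $U_1,\dots,U_j$ and the tokens with labels at most $j$. The tokens with label $i$ have the prescribed joint distribution and are independent of $\cF_{i-1}$, so the gambler does generate our token system. Moreover, $i\in A$ if and only if $\tau_{i,1}$ is kept. Hence $A$ is a union of $J$ independent sets.

Both $\alpha_i$ and $Z_i$ depend on the earlier observations. We claim that this dependence favors the gambler:
\begin{equation}\label{eq:correlation}
\sE\big[Z_i\one_{\{U_i>\alpha_i\}}\big]\leq\sE H_i(\alpha_i).
\end{equation}
Fix $i$ and $u\in(0,1)$, and let $Z_i^u$ denote $Z_i$ with $U_i$ replaced by $u$. Consider the martingales
\[
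\xi_j:=\sP(\alpha_i<u\mid\cF_j),\qquad\zeta_j:=\sE[Z_i^u\mid\cF_j],\qquad0\leq j<i.
\]
By (a), $\zeta_j$ is a nondecreasing function of $U_1,\dots,U_j$ alone.

Now let $1\leq j<i$ and condition on $\cF_{j-1}$. If $U_j>\alpha_j$, then $\tau_{j,1}$ is spanned by the earlier tokens in the matroid of feasible sets, so it can be deleted without changing $\sigma_i$. If $U_j\leq\alpha_j$, its presence can only lower $\sigma_i$, by submodularity. In both cases the remaining tokens with labels $j,\dots,i-1$ have the same distribution, and are independent of $\tau_{j,1}$. Consequently $\sE[\xi_j\mid\cF_{j-1},U_j]$ takes one value when $U_j\leq\alpha_j$, and a value no larger when $U_j>\alpha_j$. A nonincreasing and a nondecreasing function of $U_j$ have nonpositive covariance, so
\[
\sE[\xi_j\zeta_j\mid\cF_{j-1}]\leq\xi_{j-1}\zeta_{j-1}.
\]
Iterating, we find
\[
\sE\big[Z_i^u\one_{\{\alpha_i<u\}}\big]=\sE[\xi_{i-1}\zeta_{i-1}]\leq\xi_0\zeta_0=\sP(\alpha_i<u)\,q_i(u).
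\]
Since $U_i$ is independent of $(\alpha_i,(U_j)_{j\neq i})$, integration over $u$ gives \eqref{eq:correlation}.

Finally, $H_i(\alpha_i)=H_i(m_i(\sigma_i))$ and $\sum_ib_s(i)=r$. Combining \eqref{eq:correlation}, \eqref{eq:profile} and \eqref{eq:kept}, we obtain
\[
\sE\sum_{i\notin A}Z_i\leq\sum_i\sE\int_{\sigma_i}^\infty g(s)b_s(i)\,ds\leq r\|f\|-\sE L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sequence}, \ref{thm:matroid} and \ref{thm:two-valued}]
Lemma \ref{lem:reduction} and Theorem \ref{thm:tokens} give \eqref{eq:main} in all three settings. The total reward $\sum_if(R_i)$ equals $\sum_{k\leq n}f(k)$ in the first setting and $r$ in the second. This yields the stated inequalities.

For sharpness we use a version of the V-sequences of \cite{AI}. Fix $\Lambda>0$, let $n>\Lambda$, and put $p:=\Lambda/n$. With probability $p$ let $X_i$ be uniform on $(i,i+1)$, and call this a success. Otherwise let $X_i$ be uniform on $(-1,0)$. The $k$th last success has rank $k$. So a success with $m$ trials still to come has expected reward $g_n(m):=\sE f(1+S_m)$, whatever the past, where $S_m$ is binomial with parameters $m$ and $p$. Let $W_j(m)$ be the largest expected reward obtainable from successes in the last $m$ trials, using $j$ choices. Then $W_0\equiv0$, $W_j(0)=0$, and
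\[
W_j(m+1)=W_j(m)+p\,\big(g_n(m)-W_j(m)+W_{j-1}(m)\big)^+.
\]
The Poisson approximation to the binomial gives $|g_n(m)-g(mp)|\leq f(1)mp^2\leq f(1)\Lambda p$ for $m\leq n$. The recursion is thus Euler's scheme with step $p$ for the Lipschitz system \eqref{eq:ode}, up to an error $O(p^2)$ per step. Hence $W_J(n)\to V_J(\Lambda)\leq v_J(f)$ as $n\to\infty$.

The failures together carry expected reward at most $\sum_kf(k)\sP(S_n<k)$, which tends to $\int_\Lambda^\infty g$ by \eqref{eq:g-tail}. The optimal expected reward is therefore at most $v_J(f)+\int_\Lambda^\infty g+o(1)$. Letting $\Lambda\to\infty$ completes the proof of Theorem \ref{thm:sequence}.

For Theorem \ref{thm:matroid}, take $r$ independent copies of this sequence, and let $\cM$ be the direct sum of the corresponding matroids of rank one. The gambler may select at most $J$ elements from each copy, and observations from the other copies serve only as randomization. So the preceding estimate applies to each copy separately.

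For Theorem \ref{thm:two-valued}, use the same matroid, with distinct weights $w_i$ that increase along each copy, and let each element be present with probability $p$. The expected total reward in one copy tends to $\int_0^\Lambda g$, of which the gambler collects at most $v_J(f)+o(1)$. Letting $n\to\infty$ and then $\Lambda\to\infty$ shows that \eqref{eq:main} cannot be improved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHHMS}
H. Abdi, K. Banihashem, M. Hajiaghayi, Z. Huang, D. Mittal and S. Singla (2026). As easy as rank one: optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869.

\bibitem{AI}
P. C. Allaart and J. A. Islas (2016). A sharp lower bound for choosing the maximum of an independent sequence. {\em J. Appl. Probab.} {\bf 53}, 1041--1051.

\bibitem{Ano}
K. Ano (2026). Monotone multiple stopping and last-success problems. arXiv:2610.10237.

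\bibitem{AY}
J. Az\'ema and M. Yor (1979). Une solution simple au probl\`eme de Skorokhod. {\em S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math. {\bf 721}, 90--115.

\bibitem{Bruss}
F. T. Bruss (2000). Sum the odds to one and stop. {\em Ann. Probab.} {\bf 28}, 1384--1391.

\bibitem{BJS}
N. Buchbinder, K. Jain and M. Singh (2014). Secretary problems via linear programming. {\em Math. Oper. Res.} {\bf 39}, 190--206.

\bibitem{CC}
T-H. H. Chan and F. Chen (2013). A primal-dual continuous LP method on the multi-choice multi-best secretary problem. arXiv:1307.0624.

\bibitem{EHLM}
H. Esfandiari, M. Hajiaghayi, B. Lucier and M. Mitzenmacher (2020). Prophets, secretaries, and maximizing the probability of choosing the best. {\em Proc. AISTATS 2020}.

\bibitem{GM}
J. P. Gilbert and F. Mosteller (1966). Recognizing the maximum of a sequence. {\em J. Amer. Statist. Assoc.} {\bf 61}, 35--73.

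\bibitem{HK}
T. P. Hill and D. P. Kennedy (1992). Sharp inequalities for optimal stopping with rewards based on ranks. {\em Ann. Appl. Probab.} {\bf 2}, 503--517.

\bibitem{Islas}
J. A. Islas (2026). Extending the V-sequence reduction to arbitrary independent distributions. arXiv:2610.35600.

\bibitem{JMZ}
J. Jiang, W. Ma and J. Zhang (2022). Tight guarantees for multi-unit prophet inequalities and online stochastic knapsack. {\em Proc. SODA 2022}.

\bibitem{KP}
S. Kalantarzadeh and K. Pashkovich (2026). Simple and almost non-adaptive $\frac12$-approximation for matroid prophet inequalities. arXiv:2607.20269.

\bibitem{KW}
R. Kleinberg and S. M. Weinberg (2012). Matroid prophet inequalities. {\em Proc. STOC 2012}, 123--136.

\bibitem{MA}
T. Matsui and K. Ano (2016). Lower bounds for Bruss' odds problem with multiple stoppings. {\em Math. Oper. Res.} {\bf 41}, 700--714.

\bibitem{Laminar}
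Optimal non-adaptive prophet inequalities for laminar matroids (2026). Preprint, arXiv:2612.10729.

\bibitem{OS}
M. Ortiz-Angel and J. A. Soto (2026). The multiple-choice matroid secretary problem. arXiv:2607.15407.

\bibitem{Oxley}
J. Oxley (2011). {\em Matroid Theory}, 2nd edition. Oxford University Press.

\end{thebibliography}

\end{document}
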